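\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{defin}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}{Problem}

\newcommand{\G}{\mathcal{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\cP}{\mathbb{P}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\davg}{d_{\mathrm{avg}}}
\newcommand{\favg}{f_{\mathrm{avg}}}

\title{On the Complexity of Averaging a Function over a Graph:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm crawls an undirected graph from a seed vertex. Each download reveals the score of one vertex and the names of its neighbors, and the goal is to estimate the average score. Chierichetti and Haddadan showed that additive error $\epsilon$ with probability $1-\delta$ can require $\Omega(\tmix\davg\epsilon^{-2}\ln\delta^{-1})$ downloads, where $\tmix$ is the mixing time and $\davg$ is the average degree.

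We give a short, self-contained proof. The hard graph is a complete bipartite graph with pendant leaves. Its mixing time can be read off from two steps of the walk, and crawling it amounts to drawing balls from an urn. The proof covers a wider range of parameters than the original one, and it works until the bound becomes linear in the number of vertices.
\end{abstract}

\section{Introduction}

Suppose that we want to know what fraction of the users of a social network like a certain movie. With a list of all the users, we could poll a few of them at random. A crawler has no such list. It knows one profile, it discovers others by following friendship links, and it pays for every profile that it downloads. How many downloads does it need?

\smallskip

Random walks give an answer in terms of the mixing time $\tmix$ and the average degree $\davg$ of the network. Chierichetti, Dasgupta, Kumar, Lattanzi and Sarl\'os \cite{CDKLS} obtained a nearly uniform vertex with $\tilde O(\tmix\davg)$ downloads, and proved a lower bound of $\Omega(\tmix+\davg)$ for that task. Chierichetti and Haddadan \cite{CH} showed that the product is necessary. Their main theorem is a lower bound of $\Omega(\tmix\davg\epsilon^{-2}\ln\delta^{-1})$ for estimating an average score, and they also give a matching upper bound.

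\smallskip

Their proof, which is the only one we know of, hides stars in a random graph. Most of the work goes into bounding the mixing time of the resulting graph and controlling what an adaptive crawler learns about it. In this paper we keep their idea of hidden stars, and place the stars so that each of these two tasks takes a few lines.

\section{Preliminaries}

Let $\G=\langle V,E\rangle$ be a connected simple graph, and let $\calF:V\to[0,1]$. We write $\favg=\sum_v\calF(v)/|V|$ and $\davg=2|E|/|V|$. A \emph{query} to a vertex $v$ returns $\calF(v)$ and the names of all the neighbors of $v$. An algorithm may query the seed, or any vertex whose name it has received. It may be adaptive and randomized, and only its queries are counted.

The lazy random walk stays where it is with probability $1/2$, and otherwise moves to a uniform neighbor. Its stationary distribution is proportional to the degree. The mixing time $\tmix$ is the first time from which, for every starting vertex, the law of the walk is within $\ell_1$ distance $1/4$ of the stationary distribution.

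\medskip\noindent
\textbf{Our Contribution.} We prove the main theorem of \cite{CH} (Theorem 2.3 in the arXiv version) from first principles. Let $t$ and $d$ be the desired mixing time and average degree. In \cite{CH}, a star has about $t$ leaves and hangs from a core graph by a single edge. The crawler pays a factor $t$ to find a vertex next to a star, and a factor $d$ to pick the right neighbor of that vertex. For the second factor, the neighbors must all look alike, and so the explored part of the core must be close to a tree.

We instead attach $td$ leaves \emph{directly} to a vertex of the core, and we use $d$ times fewer stars. The center of a star now has $d$ exits, so the walk still escapes in about $t$ steps. The whole factor $td$ comes from the rarity of the centers. The core no longer has to resemble a tree, and we can take it to be complete bipartite. Table~\ref{table1} compares the two proofs.

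\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{5.6cm}|p{5.2cm}|}
\hline
 & Proof in \cite{CH} & This proof\\
\hline
Core & Two Erd\H{o}s--R\'enyi graphs joined by a random partial matching & A complete bipartite graph\\
\hline
Mixing time & Theorems of Hildebrand \cite{Hil} and Peres--Sousi \cite{PS}, and a comparison of hitting times & Two steps of the walk (Lemma~\ref{lem:graph})\\
\hline
Adaptive queries & Estimates on common neighbors, induced edges and effective degrees & Each query is one draw from an urn\\
\hline
Dependence on $\epsilon,\delta$ & Cited from \cite{CEG} & Proved directly (Lemma~\ref{lem:urn})\\
\hline
Range & $d=\omega(\log n)$, $t=o(n/d^2)$ & $1/c\le td\le cn$\\
\hline
\end{tabular}
\caption{\label{table1}Ingredients of the two proofs. The graphs have $\Theta(n)$ vertices, and $c>0$ is a constant.}
\end{table}

\noindent
\textbf{Related constructions.} Kanade, Mallmann-Trenn and Verdugo \cite{KMV} attach pendant vertices to a clique to show that estimating the order of a graph can take $\Omega(\davg)$ stationary samples. Ben-Hamou, Oliveira and Peres \cite{BOP} prove lower bounds for the same task for algorithms that observe random walks. Ben-Eliezer, Eden, Oren and Fotakis \cite{BEOF} attach small components to an expander-like core to obtain a lower bound for samplers based on random walks.

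\medskip\noindent
\textbf{Related techniques.} The methods we apply to our graph are classical. The upper bound on the mixing time is Doeblin's coupling argument. Lemma~\ref{lem:urn} is a variant of the sampling bound of Canetti, Even and Goldreich \cite{CEG}. We prove it by Le Cam's two-point method with the Hellinger affinity, and we condition on all but one of several random signs as in Assouad's method; see \cite[Chapter 2]{Tsy} for both. Bar-Yossef, Kumar and Sivakumar \cite{BKS} used symmetry and the Hellinger distance to prove lower bounds for sampling algorithms. A recent use of exchangeability in a graph query lower bound appears in \cite{CWY}.

\subsection{Statement of the Problem and the Result}

\begin{prob}\label{pr}
Input: a seed vertex, query access to $(\G,\calF)$, and parameters $\epsilon,\delta$. Output: a number $\bar f$ with $\cP(|\bar f-\favg|>\epsilon)\le\delta$.
\end{prob}

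\begin{theorem}\label{main}
For every constant $0<\gamma<1/2$ there is a constant $c>0$ with the following property. For all positive integers $n,d,t$ with $1/c\le td\le cn$, there is a distribution over pairs $(\G,\calF)$, with a fixed seed and with $\calF:V\to\{0,1\}$, such that:
\begin{enumerate}
\item all the graphs are isomorphic, and have $|V|=4n$, $\tmix=\Theta(t)$ and $\davg=\Theta(d)$;
\item for all $0<\epsilon,\delta\le\gamma$, the output $\bar f$ of any algorithm that makes at most
\[
c\cdot\min\left\{n,\ td\,\epsilon^{-2}\ln\delta^{-1}\right\}
\]
queries satisfies $\cP(|\bar f-\favg|>\epsilon)>\delta$.
\end{enumerate}
\end{theorem}

The hypotheses $d=\omega(\log n)$ and $t=o(n/d^2)$ of \cite{CH} imply ours for large $n$. One distribution serves for all $\epsilon$ and $\delta$, which may depend on $n$. The algorithm may know this distribution, and hence may know the graph up to isomorphism.

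The statement in \cite{CH} is written for $0<\epsilon,\delta<1$, and without the minimum with $n$. It has to be read with two provisos, which we have made explicit. First, downloading the whole graph always solves Problem~\ref{pr}, so no lower bound can exceed $|V|$. Second, $\gamma$ cannot be $1/2$. With no queries at all, the answer $1/2$ solves the problem when $\epsilon\ge1/2$, and a random choice between $1/4$ and $3/4$ solves it when $\epsilon\ge1/4$ and $\delta\ge1/2$. For small $\epsilon$ the bound does extend to every constant $\delta<1$; we deduce this in Appendix~\ref{app}.

\section{Proof of the Main Theorem}

We first define the graph and compute its parameters. We then prove a lemma about an urn. The theorem follows because an algorithm that crawls the graph is drawing balls from that urn.

Put $\eta=(1/2-\gamma)/5$. We will choose $c\le\eta$, so we assume that $1/\eta\le td\le\eta n$. Let
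\[
M=\frac{4n}{td},\qquad m=2\left\lfloor\left(\tfrac12-\eta\right)M\right\rfloor,\qquad N=4n-d-mtd .
\]
Our assumption gives $4/\eta\le M\le4\eta n$ and $d\le\eta n$. Since $\eta<1/10$, it follows that
\begin{equation}\label{eq:par}
M\ge m\ge(1-4\eta)M\ge M/2\ge4,\qquad N\ge8\eta n-d\ge7\eta n\ge m .
\end{equation}

\begin{defin}\label{def}
\textbf{The Hub Construction.} Let $0\le R\le m$ be an integer. Take $d$ \emph{hubs} and $N$ \emph{doors}, and join every hub to every door. Uniformly at random, color $R$ doors red, $m-R$ doors blue, and the others white. To each red or blue door $v$, attach $td$ leaves named $(v,1),\dots,(v,td)$. Let $\calF$ be $1$ on the leaves of the red doors, and $0$ elsewhere. The seed is the first hub.
\end{defin}

The graph has $4n$ vertices, its isomorphism type does not depend on $R$ or on the coloring, and
\[
\favg=\frac{Rtd}{4n}=\frac RM .
\]

\begin{lemma}\label{lem:graph}
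The graph of Definition~\ref{def} satisfies $3\eta d\le\davg\le2d$ and $t<\tmix\le18(t+1)$.
\end{lemma}

\begin{proof}
The number of edges is $dN+mtd$, which lies between $7\eta nd$ and $4nd$. This gives the bounds on $\davg$.

Every edge has exactly one door as an endpoint. So, from any vertex, one lazy step ends at a door with probability $1/2$. A door has degree at most $d(t+1)$, so from there the next step goes to a uniformly random hub with probability at least $1/(2(t+1))$. We can therefore couple any walk with a stationary one so that, in every two steps, they meet with probability at least $1/(4(t+1))$, and stay together afterwards. From time $18(t+1)$ on, the $\ell_1$ distance between their laws is at most $2e^{-9/4}<1/4$.

For the lower bound, call a red or blue door together with its leaves a \emph{star}. The $m\ge4$ stars are disjoint and have equal stationary mass, so each has mass at most $1/4$. A walk inside a star exits it with probability at most $1/(2(t+1))$ per step. After $t$ steps it is still inside with probability at least $1/2$, so its $\ell_1$ distance from stationarity is at least $1/2$.
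\end{proof}

The next lemma does not involve the graph, and its parameters are arbitrary.

\begin{lemma}\label{lem:urn}
Let $\eta>0$, $0<\delta\le1/2-\eta$ and $\kappa=\eta^4/5$. Let $N,m,r,h$ be positive integers with $m\le N$ and $r\pm h\in[\eta m,(1-\eta)m]$. An urn holds $R$ red, $m-R$ blue and $N-m$ white balls, where $R$ is $r-h$ or $r+h$ with equal probability. We draw
\[
q\le\kappa^2N\min\left\{1,\ mh^{-2}\ln\delta^{-1}\right\}
\]
balls without replacement. Then every rule that guesses $R$ from the sequence of colors is wrong with probability greater than $\delta$.
\end{lemma}

\begin{proof}
Write $(x)_a=x(x-1)\cdots(x-a+1)$. If the urn has $j$ red and $m-j$ blue balls, then a sequence $w$ with $a$ red and $b$ blue entries has probability
\[
P_j(w)=(j)_a\,(m-j)_b\,\frac{(N-m)_{q-a-b}}{(N)_q}.
\]
Let $s=\kappa\min\{m,\ m^2h^{-2}\ln\delta^{-1}\}$, and let $W$ be the set of sequences with $a+b\le s$. The expectation of $a+b$ is $qm/N\le\kappa s$, so $P_r(W)\ge1-\kappa$ by Markov's inequality.

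Fix $w\in W$. To turn $P_r(w)^2$ into $P_{r-h}(w)P_{r+h}(w)$, we replace $z^2$ by $(z-h)(z+h)$ for each of the at most $s$ factors $z$ of $(r)_a(m-r)_b$. Each such factor has $z-h\ge\eta m-s\ge\eta m/2$, so
\[
\frac{z^2}{(z-h)(z+h)}=1+\frac{h^2}{(z-h)(z+h)}\le\exp\left(\frac{4h^2}{\eta^2m^2}\right).
\]
Hence $P_r(w)^2\le\delta^{-\lambda}P_{r-h}(w)P_{r+h}(w)$, where $\lambda=4\kappa/\eta^2=4\eta^2/5$.

Now take a rule with error probability $p$. For every sequence $w$, let $x(w)$ and $y(w)$ be its probabilities under the value of $R$ that the rule rejects and the value that it chooses, respectively. Then $\sum_wx(w)=2p$ and $\sum_wy(w)=2(1-p)$. By the Cauchy--Schwarz inequality,
\[
1-2\kappa\le P_r(W)^2\le\delta^{-\lambda}\Big(\sum_w\sqrt{x(w)y(w)}\Big)^2\le4\delta^{-\lambda}p(1-p).
\]
Suppose that $p\le\delta$. The weighted AM--GM inequality gives $\delta^{1-\lambda}\le\delta+\lambda$, so the right-hand side is at most
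\[
4\delta^{1-\lambda}(1-\delta)\le4\delta(1-\delta)+4\lambda\le1-4\eta^2+\tfrac{16}{5}\eta^2<1-2\kappa ,
\]
a contradiction.
\end{proof}

For a given $\epsilon$, it would now suffice to take $R=m/2\pm(\lfloor\epsilon M\rfloor+1)$. To obtain one distribution for every $\epsilon$, we use a random sign at each scale.

\begin{proof}[Proof of Theorem~\ref{main}]
Let the set $H$ consist of $\lfloor\gamma M\rfloor+1$ and of the powers of two $1,2,4,\dots$ that do not exceed $\eta M$. Apply Definition~\ref{def} with
\[
R=\frac m2+\sum_{g\in H}\sigma_g\,g ,
\]
where the $\sigma_g$ are independent uniform signs. The elements of $H$ add up to at most $(\gamma+2\eta)M=(1/2-3\eta)M$. By \eqref{eq:par}, both $R$ and $m-R$ are thus always at least $\eta M\ge\eta m$. Part 1 follows from Lemma~\ref{lem:graph}.

\smallskip
\emph{The scale.} Given $\epsilon\le\gamma$, let $h$ be the least element of $H$ that exceeds $\epsilon M$. Then $h=1$ or $h\le\epsilon M/\eta$. Indeed, if $\epsilon\le\eta/2$, the least power of two exceeding $\epsilon M$ is at most $\max\{1,2\epsilon M\}$, and so it lies in $H$. If $\epsilon>\eta/2$, then $h\le M/2<\epsilon M/\eta$. Consequently, for $\delta\le1/2$, either $mh^{-2}\ln\delta^{-1}\ge1$ or $mh^{-2}\ge\eta^2td/(8\epsilon^2n)$. As $N\ge7\eta n$, in both cases
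\begin{equation}\label{eq:budget}
N\min\left\{1,\ mh^{-2}\ln\delta^{-1}\right\}\ \ge\ \frac{\eta^3}{2}\min\left\{n,\ td\,\epsilon^{-2}\ln\delta^{-1}\right\}.
\end{equation}
Set $c=\kappa^2\eta^3/2$, with $\kappa=\eta^4/5$. Then any number $q$ of queries allowed in Part 2 is a number of draws allowed in Lemma~\ref{lem:urn}.

\smallskip
\emph{The reduction.} Take an algorithm that makes at most $q$ queries. Fix its random bits, and fix all the signs except $\sigma_h$. Now $R=r\pm h$ with equal probability, for a fixed integer $r$.

The answer to a query at a hub is always the same. The answer to a query at a door $v$, or at a leaf $(v,i)$, is determined by the color of $v$. So we can run the algorithm by inspecting the colors of at most $q$ distinct doors. We inspect further doors in a fixed order, if needed, to make the number exactly $q$. The output $\bar f$ is a function of the sequence of colors seen. Given $R$ and the colors seen so far, the remaining colors are uniformly arranged on the remaining doors. Hence, whichever doors the algorithm picks, the sequence is distributed as $q$ draws from the urn of Lemma~\ref{lem:urn}.

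Guess $R$ by choosing whichever of $(r-h)/M$ and $(r+h)/M$ is closer to $\bar f$, breaking ties in a fixed way. By Lemma~\ref{lem:urn}, the guess is wrong with probability greater than $\delta$. When it is wrong, $|\bar f-\favg|\ge h/M>\epsilon$. Averaging over the random bits and the other signs proves Part 2.
\end{proof}

\section{Conclusion}

The lower bound of Chierichetti and Haddadan holds on a complete bipartite graph with pendant leaves. A crawler needs about $td$ queries to find each star, and it must find about $\epsilon^{-2}\ln\delta^{-1}$ stars, or else a constant fraction of all of them.

Our hubs have linear degree, which the theorem allows. It would be interesting to find an equally short proof for graphs whose maximum degree is small.

\appendix
\section{Appendix: Large Failure Probabilities}\label{app}

Theorem~\ref{main} with $\gamma=1/4$ covers $\delta\le1/4$. For $\delta\ge1/4$ we have $\ln\delta^{-1}<2$. The following proposition therefore extends the bound, for small $\epsilon$, to all $\delta\le\delta_0$, where $\delta_0<1$ is any constant.

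\begin{prop}
For every $0<\delta_0<1$ there is $c'>0$ such that the following holds whenever $1/c'\le td\le c'n$ and $0<\epsilon\le c'$. On the distribution constructed for $\gamma=1/4$, any algorithm that makes at most $c'\min\{n,td\,\epsilon^{-2}\}$ queries has $\cP(|\bar f-\favg|>\epsilon)>\delta_0$.
\end{prop}

\begin{proof}
Let $\beta=(1-\delta_0)/4$, and let $J$ be the least power of two with $J\ge1/\beta$. Let $h\le\max\{1,2\epsilon M\}$ be the least power of two exceeding $\epsilon M$. If $c'$ is small, then $Jh\le\eta M$. Fix the random bits of the algorithm, and all the signs except those of $h,2h,4h,\dots,Jh/2$. Then $R$ is uniform on $J$ values spaced $2h$ apart. For each such value $j$, let $A_j$ be the set of color sequences on which $|\bar f-j/M|\le\epsilon$. These sets are disjoint.

Any two of the values have the form $r\pm h'$, with integers $r$ and $1\le h'\le Jh$. Apply Lemma~\ref{lem:urn} to them, with $\min\{\eta,\beta\}$ in place of $\eta$ and with $\delta=1/2-\beta$. By \eqref{eq:budget}, losing a factor of at most $J^2$, its hypothesis on $q$ holds if $c'$ is small. For the rule that guesses $j$ on $A_j$ and $j'$ elsewhere, the lemma gives $P_j(A_j)\le P_{j'}(A_j)+2\beta$. Fixing $j'$ and averaging over $j$, the probability of success is at most
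\[
\frac1J\sum_jP_{j'}(A_j)+2\beta\le3\beta<1-\delta_0 .\qedhere
\]
\end{proof}

\end{document}
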